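\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\title{A Direct Proof of the Formulas for Unsensed\\
Orientable and Non-Orientable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krasko and Omelchenko expressed the numbers of unsensed maps on orientable and
non-orientable surfaces through the numbers of rooted quotient maps on orbifolds.
We give a short elementary proof of their formulas. It rests on one bijection: a
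rooted map with a chosen automorphism of order $l$ is the same as a rooted quotient
map with suitable residues modulo $l$ written on the sides of its flags. We then
evaluate the coefficients of the formulas by a single direct count, which also
corrects one of the closed expressions stated for them.
\end{abstract}

\section*{Introduction}

A \emph{map} is a connected graph with at least one edge, possibly with loops and
parallel edges, drawn without crossings on a closed connected surface so that it
cuts the surface into open discs. We write $X_\chi^+$ and $X_\chi^-$ for the
orientable and the non-orientable surface of Euler characteristic $\chi$. Maps taken
up to all homeomorphisms are \emph{unsensed}. Maps on an oriented surface taken up to
orientation-preserving homeomorphisms are \emph{sensed}.

Liskovets \cite{Lis85} counted sensed planar maps by passing to their rooted
quotients. Mednykh and Nedela extended this method to sensed maps \cite{MN06} and
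hypermaps \cite{MN10} of any genus, and Song \cite{Song} recently refined it to
prescribed degrees. Breda d'Azevedo, Mednykh and Nedela \cite{BMN} treated
orientation-reversing symmetries regardless of genus. The general formulas for
unsensed maps on a given surface are due to Krasko and Omelchenko \cite{KO}; for an
application see \cite{OL}. The proof in \cite{KO}, the only one we know, refers for
its main step to the arguments of \cite[Theorem 3.3]{MN10}. In that approach maps are
conjugacy classes of subgroups of a triangle group, the classes are counted by
Mednykh's theorem \cite{Med}, and intermediate subgroups are identified with groups
of orbifolds. Orientable surfaces are then separated off by the sign structures of
\cite{BMN}. Finally, the coefficients are found by M\"obius inversion, from separate
counts of homomorphisms for three types of orbifolds and two types of epimorphisms.

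In this paper we prove the formulas of \cite{KO} (Theorem~\ref{th:main}) and evaluate
their coefficients (Theorem~\ref{th:coef}) directly. We cut a map into triangles and
number the triangles in each orbit of an automorphism. The gluing rule, written in
this numbering, is the epimorphism that appears in the formulas, and the orientability
of the surface is a parity condition on the same rule. The proof needs no enumeration
of subgroups, no structure theory of non-Euclidean crystallographic groups, no
orbifold covering theory and no M\"obius inversion. It uses only the description of
maps by flags, the fundamental groups of graphs and surfaces, and the
Riemann--Hurwitz formula.

The tools are classical. Lemma~\ref{lem:mark} is a form of Burnside's lemma and is the
analogue for maps of \cite[Lemma 1]{Med}. The construction in Lemma~\ref{lem:lift} is
the voltage construction of Gross and Tucker \cite{GT}, normalized on a spanning tree
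and extended to semiedges as in \cite{MNS}. For closed orientable orbifolds the
coefficients were studied prime by prime by Liskovets \cite{Lis10}. Our contribution
is to show that these tools suffice for the whole of the unsensed formulas.

\section{The basic notions of unsensed map enumeration}

The barycentric subdivision cuts a map with $n$ edges into $4n$ triangles, its
\emph{flags}. The three corners of a flag are a vertex, the midpoint of an edge and
the centre of a face. We give them the types $0,1,2$, and call the side opposite to
the corner of type $i$ the $i$-th side.

More generally, a \emph{gluing} is a finite set of such triangles with three
involutions $\rho_0,\rho_1,\rho_2$ that together act transitively. If
$\rho_iu\ne u$, the flags $u$ and $\rho_iu$ are glued along their $i$-th sides so that
the types match. If $\rho_iu=u$, the $i$-th side of $u$ is a \emph{boundary side}. The
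points formed by the corners are called \emph{nodes}, nodes of type $1$ are
\emph{midpoints}, and the \emph{size} of a node is the number of flags around it.
These flags form either a cycle of even length (an \emph{interior} node) or a path
ending in two boundary sides (a \emph{boundary} node). So a gluing is a compact
connected surface, possibly with boundary.

An isomorphism of gluings is a bijection of flags commuting with the $\rho_i$. A
gluing is \emph{rooted} if one flag is distinguished. An automorphism that fixes a flag
fixes its neighbours, and hence all flags. Thus \emph{automorphisms act freely on
flags}. We use the standard fact \cite{BS,Tutte} that unsensed maps are exactly the
isomorphism classes of gluings without boundary in which every midpoint has size~$4$.

An \emph{orbifold} $O$ is a compact connected surface $|O|$ with $\g$ handles or
$\g\ge1$ crosscaps, $h$ boundary components, and $r$ interior \emph{branch points} with
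indices $m_1,\dots,m_r\ge2$. It is considered up to homeomorphisms preserving the
indices, and
\[
\chi(O)=\chi(|O|)-\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr).
\]
A \emph{quotient map on $O$} is a gluing with a positive integer \emph{index} at each
interior node, subject to two conditions. First, its surface, with the nodes of index
greater than $1$ as branch points, is $O$. Second,
\begin{equation}\label{eq:mid}
\text{size}\times\text{index}=4\ \text{ at interior midpoints},\qquad
\text{size}=2\ \text{ at boundary midpoints}.
\end{equation}
The interior midpoints are those of the complete edges and dangling semiedges of
\cite{KO}; the boundary midpoints are those of its halfedges and boundary edges. Every
midpoint has even size, so the number of flags is even. Let $\tau_O(m)$ be the number of
rooted quotient maps on $O$ with $m$ flags, up to isomorphisms preserving the root and
the indices.

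The group $\pi_1(O)$ has generators $x_1,\dots,x_r$, $e_1,\dots,e_h$,
$c_1,\dots,c_h$, together with a pair $a_k,b_k$ for each handle or one generator $a_k$
for each crosscap. The relations are
\begin{gather}
x_1\cdots x_r\,e_1\cdots e_h\,W=1,\qquad
W=\prod_k[a_k,b_k]\quad\text{or}\quad W=\prod_k a_k^2,\label{eq:long}\\
x_i^{m_i}=c_j^2=[c_j,e_j]=1.\label{eq:short}
\end{gather}
Let $S$ be the surface $|O|$ punctured at the branch points. Omitting the $c_j$ and the
relations \eqref{eq:short} leaves the usual presentation of $\pi_1(S)$, in which $x_i$
is a loop around the $i$-th puncture. The \emph{sign}
$\sigma\colon\pi_1(O)\to\{\pm1\}$ equals $-1$ on the $c_j$ and on the crosscap
generators, and $+1$ on the other generators. For a loop in $S$ it tells whether the
loop reverses orientation. The sign is trivial exactly when $O$ is closed and
orientable.

A homomorphism $\psi\colon\pi_1(O)\to\Z_l$ is \emph{order-preserving} if each
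$\psi(x_i)$ has order $m_i$ and each $\psi(c_j)$ has order $2$. For $h>0$ this forces
$l$ to be even and $\psi(c_j)=l/2$. Since $\Z_l$ is abelian, we get the following
description.
\begin{itemize}
\item[$(*)$] An order-preserving epimorphism is the same as a homomorphism
$\psi\colon\pi_1(S)\to\Z_l$ such that each $\psi(x_i)$ has order $m_i$ and the image,
together with $l/2$ if $h>0$, generates $\Z_l$.
\end{itemize}
Such an epimorphism is \emph{sign-preserving} if $\sigma=\lambda^{\psi}$ for some
$\lambda=\pm1$ with $\lambda^l=1$. If $O$ is closed and orientable, this always holds,
with $\lambda=1$. Otherwise it means that $l$ is even and that $\psi$ is odd exactly on
the generators of sign $-1$. As in \cite{KO}, $\Epi_o(\pi_1(O),\Z_l)$ is the number of
order-preserving epimorphisms and $\Epi_o^+(\pi_1(O),\Z_l)$ is the number of those that
are also sign-preserving.

\section{Formulas for the numbers of unsensed maps}

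A \emph{marked map} is an isomorphism class of triples $(M,f,\gamma)$, where $M$ is a
map, $f$ is a flag of $M$ and $\gamma\in\Aut M$. If $M$ is orientable, the cyclic order
$0,1,2$ of the corners of $f$ orients it, so the triple also determines a sensed map.

\begin{lemma}\label{lem:mark}
Every unsensed map with $n$ edges comes from exactly $4n$ marked maps. Every sensed map
with $n$ edges comes from exactly $2n$ marked maps in which $\gamma$ preserves
orientation.
\end{lemma}

\begin{proof}
The group $\Aut M$ acts on the $4n\,|\Aut M|$ pairs $(f,\gamma)$ by
$\beta(f,\gamma)=(\beta f,\beta\gamma\beta^{-1})$. The action is free, so there are
$4n$ orbits. For a sensed map, use the $2n$ positively oriented flags and the group of
orientation-preserving automorphisms.
\end{proof}

It remains to count marked maps. The orbits of $\gamma$ on the flags, with the induced
involutions, form a gluing $M/\gamma$, which we root at the orbit of $f$. We now
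describe all triples that have a given quotient.

Fix $l\ge1$ and a rooted gluing $Q$ with flag set $F$ and root $u_0$. Let $D$ be the
graph on $F$ with one edge for each pair of glued sides, and fix a spanning tree $T$ of
$D$. A \emph{voltage assignment} $w$ attaches a residue $w_i(u)\in\Z_l$ to the $i$-th
side of each flag $u$ so that
\begin{itemize}
\item[(a)] $w_i(\rho_iu)=-w_i(u)$, and $w$ vanishes on the edges of $T$;
\item[(b)] $w=l/2$ on every boundary side (so $l$ must be even if there is one);
\item[(c)] the values of $w$ generate $\Z_l$.
\end{itemize}
Its \emph{lift} has flag set $F\times\Z_l$, root $f=(u_0,0)$, and
\begin{equation}\label{eq:lift}
\rho_i(u,a)=\bigl(\rho_iu,\;a+w_i(u)\bigr),\qquad \gamma(u,a)=(u,a+1).
\end{equation}

\begin{lemma}\label{lem:lift}
Lifting is a bijection from voltage assignments to isomorphism classes of triples
$(M,f,\gamma)$ in which $M$ is a gluing without boundary, $\gamma$ is an automorphism
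of order $l$, and $M/\gamma\cong Q$ as rooted gluings.

Over an interior node of size $k$ there are $l/d$ nodes of size $kd$, where $d$ is the
order of the sum of the voltages around the node. Over a boundary node of size $k$
there are $l/2$ nodes of size $2k$.
\end{lemma}

\begin{proof}
Take such a triple. Because automorphisms act freely, each orbit of $\gamma$ has $l$
flags and the rooted isomorphism $M/\gamma\cong Q$ is unique. Start at $f$ and cross
sides as prescribed by $T$. This selects one flag in each orbit $u\in F$. Call it
$(u,0)$, and call its image under $\gamma^a$ the flag $(u,a)$. Since the $\rho_i$
commute with $\gamma$, they have the form \eqref{eq:lift} for a unique function $w$,
which vanishes on $T$.

For any $w$ vanishing on $T$, the maps $\rho_i$ in \eqref{eq:lift} are involutions if
and only if (a) holds. In that case $2w=0$ on boundary sides, so they have no fixed
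points if and only if (b) holds. Each layer $F\times\{a\}$ is connected through $T$, so
they act transitively if and only if (c) holds. The numbering of flags involved no
choices, and applied to the lift of $w$ it returns $w$. This proves the bijection.

One turn around an interior node takes $(u,a)$ to $(u,a+s)$, where $s$ is the sum of
the voltages. So the cycle in $M$ closes after $d$ turns. At a boundary node we go
along the path, add $l/2$ at its end, go back, which cancels the voltages collected on
the way, and add $l/2$ again. So the cycle closes after $2k$ distinct flags. In both
cases there are $kl$ flags over the node, which gives the number of cycles.
\end{proof}

Give each interior node of $M/\gamma$ the index $d$ from Lemma~\ref{lem:lift}. By that
lemma, all midpoints of $M$ have size $4$ if and only if \eqref{eq:mid} holds. In other
words, \emph{$M$ is a map if and only if $M/\gamma$ is a quotient map}. Its orbifold is
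the usual quotient of the surface of $M$ by $\langle\gamma\rangle$: the boundary comes
from the sides fixed by the reflection $\gamma^{l/2}$, and the index of an interior node
is the order of the stabilizer of a node above it.

\begin{proposition}\label{prop:bij}
Let $Q$ be a rooted quotient map on $O$. The marked maps $(M,f,\gamma)$ with $\gamma$
of order $l$ and with quotient $Q$ correspond bijectively to the order-preserving
epimorphisms $\psi\colon\pi_1(O)\to\Z_l$. The surface of $M$ has Euler characteristic
$l\chi(O)$, and it is orientable if and only if $\psi$ is sign-preserving. In that case
$\gamma$ preserves orientation if and only if $O$ is closed and orientable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, these marked maps correspond to the voltage assignments whose
sum around each interior node has order equal to the index of the node. The edges
outside $T$ give a free basis of $\pi_1(D,u_0)$. So summation along closed walks
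identifies the functions on glued sides that satisfy (a) with the homomorphisms
$\psi\colon\pi_1(D,u_0)\to\Z_l$.

Draw $D$ on $|O|$, with a vertex inside each flag and each edge crossing its side. The
complement of $D$ consists of a disc around each interior node and a collar along each
boundary component. Hence $\pi_1(S)$ is obtained from $\pi_1(D,u_0)$ by killing the
loops around the interior nodes of index $1$. The conditions at these nodes therefore
say that $\psi$ is defined on $\pi_1(S)$. The conditions at the branch points say that
$\psi(x_i)$ has order $m_i$. Finally, (b) and (c) give the generation condition of
$(*)$. This proves the bijection.

Over each node, side and flag of $Q$ there are $l$ such cells of $M$, except that there
are $l/m_i$ over a branch point and $l/2$ over a cell of the boundary. The boundary is
a union of circles and has Euler characteristic $0$. So $M$ has Euler characteristic
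$l\chi(|O|)-\sum_i(l-l/m_i)=l\chi(O)$.

Crossing a side reverses the cyclic order $0,1,2$ of the corners. Hence an orientation
of $M$ is a colouring of its flags by $\pm1$ in which neighbours differ, and for the
same reason a closed walk of length $k$ in $D$ has sign $(-1)^k$. The automorphism
$\gamma$ multiplies such a colouring by a constant $\lambda=\pm1$ with $\lambda^l=1$.
So, up to a global sign, the colouring must be
$(u,a)\mapsto(-1)^{\delta(u)}\lambda^a$, where $\delta(u)$ is the distance from $u_0$
to $u$ in $T$. By \eqref{eq:lift}, this function differs on all neighbours if and only
if
\[
\lambda^{w_i(u)}=(-1)^{\delta(u)+\delta(\rho_iu)+1}\qquad\text{for all $u$ and $i$}.
\]
For a glued side, the two members are the values of $\lambda^\psi$ and $\sigma$ on the
closed walk that the side forms with $T$. For a boundary side they are their values on
$c_j$. These elements generate $\pi_1(O)$, so the condition is $\lambda^\psi=\sigma$.
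As $\psi$ is onto, $\lambda=1$ exactly when $\sigma$ is trivial.
\end{proof}

Let $\bar\tau_{X_\chi^\pm}(n)$ be the number of unsensed maps with $n$ edges on
$X_\chi^\pm$, let $\bar\tau_{X_\chi}(n)$ be the sum of these two numbers, and let
$\tilde\tau_{X_\chi^+}(n)$ be the number of sensed maps. Write $\Orb(X_\chi^\pm/\Z_l)$
for the set of orbifolds that are quotients of $X_\chi^\pm$ by a homeomorphism of order
$l$, and $\Orb(X_\chi/\Z_l)$ for the union of the two sets. Write $\Orb^-$ when the
homeomorphism is required to reverse orientation. We can now prove all three theorems of
\cite[Section 2]{KO}.

\begin{theorem}\label{th:main}
For all $\chi$ and all $n\ge1$,
\begin{align}
\bar\tau_{X_\chi}(n)&=\frac1{4n}\sum_{lm=4n}\ \sum_{O\in\Orb(X_\chi/\Z_l)}
\tau_O(m)\,\Epi_o(\pi_1(O),\Z_l),\label{eq:all}\\
\bar\tau_{X_\chi^+}(n)&=\frac12\Bigl(\tilde\tau_{X_\chi^+}(n)+\frac1{2n}\sum_{lm=n}\
\sum_{O\in\Orb^-(X_\chi^+/\Z_{2l})}\tau_O(2m)\,\Epi_o^+(\pi_1(O),\Z_{2l})\Bigr),
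\label{eq:or}\\
\bar\tau_{X_\chi^-}(n)&=\frac1{4n}\sum_{lm=2n}\ \sum_{O\in\Orb(X_\chi^-/\Z_l)}
\tau_O(2m)\bigl(\Epi_o(\pi_1(O),\Z_l)-\Epi_o^+(\pi_1(O),\Z_l)\bigr).\label{eq:non}
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mark}, each left-hand side is a number of marked maps divided by
$4n$. Sort the marked maps by the order $l$ of $\gamma$ and by the rooted quotient,
which has an even number $4n/l$ of flags. By Proposition~\ref{prop:bij}, a pair $(l,O)$
with $l\chi(O)=\chi$ accounts for
\[
\tau_O(4n/l)\Epi_o^+\ \text{ marked maps on $X_\chi^+$}\quad\text{and}\quad
\tau_O(4n/l)(\Epi_o-\Epi_o^+)\ \text{ on $X_\chi^-$},
\]
and other pairs account for none. If one of these numbers is nonzero, then $O$ is a
quotient of the corresponding surface. Conversely, every quotient of $X_\chi^\pm$ by a
homeomorphism of order $l$ satisfies the Riemann--Hurwitz formula $l\chi(O)=\chi$. So
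the sums may be taken over the sets $\Orb$, which gives \eqref{eq:all} and
\eqref{eq:non}.

On $X_\chi^+$, Lemma~\ref{lem:mark} gives $2n\,\tilde\tau_{X_\chi^+}(n)$ marked maps in
which $\gamma$ preserves orientation. The remaining ones are those for which $O$ is not
closed and orientable. For them $\gamma$ has even order $2l$, and
$O\in\Orb^-(X_\chi^+/\Z_{2l})$. This set contains no closed orientable orbifold, since
an orientation of such an orbifold would lift to an invariant orientation. Adding the
two counts gives \eqref{eq:or}.
\end{proof}

\begin{remark}
Equating $2n\,\tilde\tau_{X_\chi^+}(n)$ with the contribution of the closed orientable
orbifolds gives the formula of \cite{MN06} for sensed maps. Also, the degree of a vertex
or a face is half the size of its node, so by Lemma~\ref{lem:lift} the degrees in $M$
depend only on $Q$ and $l$. Hence Theorem~\ref{th:main} holds for any class of maps
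defined by degrees, such as regular or one-face maps, once $\tau_O$ is restricted to the
corresponding quotients.
\end{remark}

\section{Orbifolds and their numbers of epimorphisms}

Closed orientable orbifolds do not occur in the sum in \eqref{eq:or} and contribute
zero to \eqref{eq:non}. So from now on $O$ has boundary or is non-orientable. Put
\[
b=1-\chi(|O|),\qquad L=\lcm(m_1,\dots,m_r),\qquad \Phi=\prod_{i=1}^r\phi(m_i),
\]
where $\phi$ is Euler's function and $L=1$ if $r=0$. Thus $b=2\g+h-1$ if $|O|$ is
orientable, and $b=\g+h-1$ if not. There is no order-preserving homomorphism to $\Z_l$
unless $L\mid l$, and none if $h>0$ and $l$ is odd. In the remaining cases put
\[
A=\Phi\,l^{\,b}\prod_{\substack{p\mid l/L\\ p\text{ an odd prime}}}(1-p^{-b}),
\qquad t=\sum_{i=1}^r\frac l{m_i}.
\]

\begin{theorem}\label{th:coef}
Let $L\mid l$. If $l$ is odd and $h=0$, then $\Epi_o(\pi_1(O),\Z_l)=A$ and
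$\Epi_o^+(\pi_1(O),\Z_l)=0$. If $l$ is even, then
\[
\Epi_o(\pi_1(O),\Z_l)=\varepsilon A,\qquad \Epi_o^+(\pi_1(O),\Z_l)=\varepsilon^+A,
\]
with $\varepsilon$ and $\varepsilon^+$ as in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
$h$ & $l$ & admissible $z$ & $\varepsilon$ & $\varepsilon^+$\\
\midrule
$h>0$ & $l/L$ odd & one & $1$ & $0$\\
 & $l/L$ even, $4\nmid l$ & one, odd & $1$ & $2^{-b}$\\
 & $l/L$ even, $4\mid l$ & one, even & $1-2^{-b}$ & $0$\\
\midrule
$h=0$ & $l/L$ odd & two if $2\mid t$, else none & $2\,[2\mid t]$ & $0$\\
 & $l/L$ even, $4\nmid l$ & one odd, one even & $2-2^{-b}$ & $2^{-b}$\\
 & $l/L$ even, $4\mid l$ & two, of the parity of $t/2$ & $2-2^{1-b}[4\mid t]$
 & $2^{1-b}[t/2\equiv\g\ (\mathrm{mod}\ 2)]$\\
\bottomrule
\end{tabular}
\caption{The factors for even $l$. A bracket is $1$ if the condition in it holds and
$0$ otherwise. The middle column is explained in the proof.}
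\label{tab}
\end{table}

\begin{proof}
We describe an order-preserving homomorphism $\psi$ by coordinates. Put
$\xi_i=\psi(x_i)$.
\begin{itemize}
\item If $h>0$, let $y_1,\dots,y_b$ be the values on $e_1,\dots,e_{h-1}$ and on the
handle or crosscap generators, and let $z$ be the common value on the $c_j$. Relation
\eqref{eq:long} determines $\psi(e_h)$. Call $z$ \emph{admissible} if $z=l/2$.
\item If $h=0$, let $y_k=\psi(a_k)$ for $k<\g$, and let $z=\sum_{k\le\g}\psi(a_k)$.
These determine $\psi(a_\g)$. Call $z$ \emph{admissible} if $2z=-\sum\xi_i$, which is
relation \eqref{eq:long}.
\end{itemize}
In both cases $\psi$ is a tuple $(\xi,z,y)$ in which each $\xi_i$ has order $m_i$, $z$
is admissible and $y$ is arbitrary. There are $\Phi$ choices of $\xi$ and $l^b$ choices
of $y$, and the entries of the tuple generate the image of $\psi$.

For odd $l$ there is one admissible $z$. For even $l$ the admissible $z$ are listed in
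the table, and the list does not depend on $\xi$. This is clear for $h>0$. For $h=0$,
the equality $\gcd(\xi_i,l)=l/m_i$ gives $\sum\xi_i\equiv t\pmod2$. So there are two
admissible $z$, differing by $l/2$, if $t$ is even, and none if $t$ is odd. If $l/L$ is
even and $4\mid l$, the same equality gives $\sum\xi_i\equiv t\pmod4$, so both have the
parity of $t/2$.

Now $\psi$ is onto if and only if no prime $p\mid l$ divides all entries of the tuple.
Such a prime divides all $\xi_i$ exactly when $p\mid l/L$. If it does and is odd, it
also divides $z$, because $2z$ is $0$ or $-\sum\xi_i$. So the odd primes require
precisely that $y\not\equiv0\pmod p$ for each odd $p\mid l/L$. By the Chinese remainder
theorem, these conditions are independent of each other and of the parities of the
$y_k$. They leave $A$ pairs $(\xi,y)$, which settles the case of odd $l$. For even $l$,
each parity vector of $y$ occurs in $2^{-b}A$ of these pairs.

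The prime $2$ forbids only the zero parity vector, and only when $l/L$ and $z$ are both
even. So an admissible $z$ contributes $1-2^{-b}$ to $\varepsilon$ in that case, and
$1$ otherwise. This gives the column $\varepsilon$.

Finally, $\psi$ preserves the sign if and only if three conditions hold: all $\xi_i$
are even, that is, $l/L$ is even; $y$ has one prescribed parity vector; and $z$ is odd
if $h>0$, while $z\equiv\g\pmod2$ if $h=0$. The eliminated value $\psi(e_h)$ or
$\psi(a_\g)$ then has the right parity automatically. Some generator has sign $-1$, so
the prime $2$ imposes nothing more. Hence, for even $l/L$, each admissible $z$ of the
right parity contributes $2^{-b}$ to $\varepsilon^+$. This gives the last column.
\end{proof}

To recover the expressions of \cite[Section 3]{KO}, use Jordan's totient
$J_b(k)=k^b\prod_{p\mid k}(1-p^{-b})$. Put $G(l,N)=\Phi N^bJ_b(l/N)$ if $N\mid l$, and
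$G(l,N)=0$ otherwise. If $N\mid l$ and $N$ has the same odd part as $L$, then $G(l,N)$
equals $A$ when $l/N$ is odd and $(1-2^{-b})A$ when $l/N$ is even. Let $L'$ be the least
common multiple of $2$, $L$ and the reduced denominator of $\sum1/(2m_i)=t/(2l)$. For
even $l$ divisible by $L$, we have $L'\mid l$ exactly when $2\mid t$. Likewise
$L'\mid l/2$ exactly when $4\mid l$, $l/L$ is even and $4\mid t$. So
Theorem~\ref{th:coef} reads
\[
\Epi_o(\pi_1(O),\Z_l)=
\begin{cases}
G(l,\lcm(2,L)),& h>0,\\
G(l,L),& h=0,\ l\text{ odd},\\
2G(l,L')-G(l/2,L),& h=0,\ l\equiv2\pmod4,\\
2G(l,L'),& h=0,\ 4\mid l,
\end{cases}
\]
and $\Epi_o^+(\pi_1(O),\Z_l)=G(l/2,L)$ for $l\equiv2\pmod4$. These are the formulas of
\cite{KO}.

\begin{remark}
One expression differs. For $h=0$ and $4\mid l$, the December 2017 arXiv version of
\cite{KO} states $\Epi_o^+=2G(l/2,\lcm(2,L))$; we have not compared the journal version.
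This has to be replaced by the last entry of Table~\ref{tab}. For the Klein bottle
without branch points and $l=8$, the stated expression gives $4$, but $8$ pairs of odd
residues satisfy $2\psi(a_1)+2\psi(a_2)=0$. For the Klein bottle with one branch point
of index $2$ and $l=4$, it again gives $4$, whereas the true value is $0$, as the table
of orbifolds in \cite{KO} correctly records.
\end{remark}

As an illustration, apply \eqref{eq:non} to maps with two edges on the Klein bottle. The
term $l=1$ counts the $4$ rooted maps, and $l=4$ contributes nothing. For $l=2$ the
contributing orbifolds are the annulus, the M\"obius band, the disc with two branch
points and the projective plane with two branch points, all indices being $2$. They
carry $2,2,6,1$ rooted quotient maps with four flags, and their coefficients are
$1,1,1,2$. The result is $(4+2+2+6+2)/8=2$, in agreement with the tables of \cite{KO}.

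\section*{Conclusion}

The formulas \eqref{eq:all}--\eqref{eq:non} come from counting rooted maps with a chosen
automorphism in two ways: by the underlying map and by the rooted quotient. Their
coefficients share one product over the odd primes, and the distinctions between the
types of orbifolds and of epimorphisms affect only the factor at the prime $2$.
Computing the numbers $\tau_O(m)$ is a separate problem, which we have not touched;
recurrences and an algorithm for it are given in \cite[Sections 4 and 5]{KO}.

\begin{thebibliography}{99}

\bibitem{Lis85} V.~A. Liskovets, Enumeration of nonisomorphic planar maps,
\emph{Selecta Math. Sovietica} 4 (1985), 303--323.

\bibitem{MN06} A. Mednykh, R. Nedela, Enumeration of unrooted maps of a given genus,
\emph{J. Combin. Theory Ser. B} 96 (2006), 706--729.

\bibitem{MN10} A. Mednykh, R. Nedela, Enumeration of unrooted hypermaps of a given
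genus, \emph{Discrete Math.} 310 (2010), 518--526.

\bibitem{Song} Y. Song, Hurwitz numbers of a fixed partition $(m,1^{n-m})$ via
enumeration of unrooted hypermaps, arXiv:2605.24952 (2026).

\bibitem{BMN} A. Breda d'Azevedo, A. Mednykh, R. Nedela, Enumeration of maps regardless
of genus: geometric approach, \emph{Discrete Math.} 310 (2010), 1184--1203.

\bibitem{KO} E. Krasko, A. Omelchenko, Enumeration of unsensed orientable and
non-orientable maps, arXiv:1712.10139 (2017); \emph{European J. Combin.} 86 (2020),
103093. Our references are to the arXiv version of December 2017.

\bibitem{OL} A. Omelchenko, I. Labutin, Unsensed enumeration of cubic unicellular maps
on orientable and non-orientable surfaces, arXiv:1901.06591.

\bibitem{Med} A. Mednykh, Counting conjugacy classes of subgroups in a finitely
generated group, arXiv:math/0403317 (2004).

\bibitem{GT} J.~L. Gross, T.~W. Tucker, \emph{Topological Graph Theory}, Wiley, 1987.

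\bibitem{MNS} A. Malni\v{c}, R. Nedela, M. \v{S}koviera, Lifting graph automorphisms by
voltage assignments, \emph{European J. Combin.} 21 (2000), 927--947.

\bibitem{Lis10} V.~A. Liskovets, A multivariate arithmetic function of combinatorial and
topological significance, \emph{Integers} 10 (2010), 155--177.

\bibitem{BS} R.~P. Bryant, D. Singerman, Foundations of the theory of maps on surfaces
with boundary, \emph{Quart. J. Math. Oxford} (2) 36 (1985), 17--41.

\bibitem{Tutte} W.~T. Tutte, \emph{Graph Theory}, Addison-Wesley, 1984, Chapter X.

\end{thebibliography}
\end{document}
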